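\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{mthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\overline{\C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Invariant trees for maps with clusters]{Invariant trees and Thurston equivalence for rational maps with clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 37F10}

\begin{abstract}
Sharland proved that the rotation number and the critical displacement of a cluster cycle determine a bicritical rational map up to Thurston equivalence, provided the cluster is fixed, or has period two and the map is quadratic. We give a short proof in which both theorems follow from one statement about invariant trees. The new step is to join the two clusters of a quadratic map by a canonical arc, which exists because such a map has at most one cycle of period two. No Dehn twists are needed.
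\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Since the work of Douady, Hubbard and Thurston in the 1980s, a basic aim of complex dynamics has been to recognise a postcritically finite rational map from a small amount of combinatorial information. Sharland \cite{Sh1} achieved this for bicritical maps with a fixed cluster, and for quadratic maps with a cluster cycle of period two: in both cases two numbers suffice. He used these theorems in \cite{Sh2} to show that all such maps are matings.

The argument of \cite{Sh1}, which is the only earlier proof of the period two case that we know of, treats the two cases separately. In period two it uniformises the annulus between the two stars, extends a boundary homeomorphism across it, and lifts the extension sheet by sheet. It then makes two corrections by Dehn twists. The first brings the second star to the right sheet, and the second is found by a computation in the mapping class group of the annulus.

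We remove the annulus from the problem. The dynamics provides a path leaving each critical point, and the map exchanges the landing points of these two paths. The only cycle of period two is already occupied by the clusters, so the paths land together. They therefore join the stars into an invariant tree, and the argument for a fixed cluster applies. That argument also becomes shorter, because the matching of sheets reduces to the fact that a continuous function with values in the $d$th roots of unity is locally constant. The only extra tool is the standard estimate which makes periodic rays land.

Several ingredients are not new. The conjugacy between the stars, and the plan of extending it, lifting it and applying Alexander's trick, come from the fixed case in \cite{Sh1}. Invariant graphs have long been used to identify Thurston classes; see \cite[\S 6]{BFH}. In degree two, Proposition~\ref{p:tree} is essentially a special case of a theorem of Shepelevtseva and Timorin \cite[Theorem~A]{ST}, which takes the invariant trees as given. Our paths are chains of internal rays, like the axes of the bubble rays of Luo \cite{Luo} and of Aspenberg and Yampolsky \cite{AY}. No result of these papers is assumed below. We use only classical plane topology and function theory, for which see \cite{Mil}.

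\subsection{Definitions}

Throughout, $F$ and $G$ are rational maps of the same degree $d\ge 2$. Each has exactly two critical points, labelled $c_1$ and $c_2$, and these lie in disjoint cycles of equal period. The union of the two cycles of $F$ is its postcritical set $P_F$. After M\"obius conjugacies we may assume that $c_1=0$ and $c_2=\infty$ for both maps. Then $F$ is a M\"obius function of $z^d$, so that
\begin{equation}\label{e:fibre}
 F(z)=F(w)\iff z^d=w^d,
\end{equation}
and likewise for $G$.

\begin{defn}
The maps $F$ and $G$ are \emph{Thurston equivalent} if $\Phi\circ F=G\circ\widehat\Phi$ for some orientation preserving homeomorphisms $\Phi,\widehat\Phi\colon(\CC,P_F)\to(\CC,P_G)$ which respect the labels of the critical points, agree on $P_F$ and are isotopic rel $P_F$.
\end{defn}

By Thurston's rigidity theorem \cite{DH}, which we do not need, equivalent maps of this kind are M\"obius conjugate.

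Fix B\"ottcher coordinates along the two critical cycles. Each $a\in P_F$ then has an internal ray of angle $0$, written $r_a\colon[0,1)\to\CC$, with $r_a(0)=a$ and
\begin{equation}\label{e:bottcher}
 F(r_a(s))=r_{F(a)}(s^{d_a}).
\end{equation}
Here $d_a=d$ if $a$ is critical and $d_a=1$ otherwise. The following notions are those of \cite{Sh1}.

\begin{defn}
A \emph{cluster point} is a common landing point of rays $r_a$ belonging to both critical cycles. Its orbit is a \emph{cluster cycle}. Its \emph{star} consists of the point itself, called the \emph{centre}, and all the rays $r_a$ landing there, called the \emph{arms}.
\end{defn}

Suppose that $F$ has a cluster cycle of period $m\in\{1,2\}$, and write $mn$ for the period of the critical points. Let $X_F$ be the union of the $m$ stars. By \eqref{e:bottcher}, $X_F$ contains $P_F$ and is mapped homeomorphically onto itself by $F$.

The next lemma serves only to show that the critical displacement is always defined. It is \cite[Lemma~1.7]{Sh1}, where the proof, suggested by Rees, uses a Levy cycle. We express the same obstruction directly in terms of moduli.

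\begin{lem}
If $m=2$, then $c_1$ and $c_2$ lie in different stars.
\end{lem}

\begin{proof}
Otherwise one star $Y$ contains both critical values. The component $U$ of $F^{-1}(\CC\setminus Y)$ containing $Y$ then maps conformally onto the disc $\CC\setminus Y$, and it misses the other star. So $U\setminus Y$ is an essential subannulus of $A=\CC\setminus X_F$ which $F$ maps conformally onto $A$. As $A$ has finite modulus, a proper essential subannulus would have smaller modulus. Hence $U\setminus Y=A$ and $F$ is injective on $A$. This is impossible, since $F^{-1}(A)\subset A$ and $d\ge2$.
\end{proof}

The map $F^{\circ m}$ permutes the $2n$ arms of each star in two cycles of length $n$. It preserves their cyclic order, because it is a local homeomorphism at the centre. Hence it advances them by $2p$ places anticlockwise, for some $p$ coprime to $n$.

\begin{defn}
The \emph{combinatorial rotation number} is $\rho=p/n \bmod 1$. Number the arms of the star containing $c_1$ anticlockwise by $0,\dots,2n-1$, beginning with the arm of $c_1$. The \emph{critical displacement} $\delta$ is the number of the arm of $c_2$ if $m=1$, and of the arm of $F(c_2)$ if $m=2$. The pair $(\rho,\delta)$ is the \emph{combinatorial data} of $F$.
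\end{defn}

Here are the two theorems of \cite{Sh1}.

\begin{mthm}\label{t:fixed}
Two bicritical rational maps of degree $d$, with labelled critical points and with fixed clusters, are Thurston equivalent whenever their combinatorial data agree.
\end{mthm}

\begin{mthm}\label{t:two}
Two quadratic rational maps, with labelled critical points and with cluster cycles of period two, are Thurston equivalent whenever their combinatorial data agree.
\end{mthm}

Section~\ref{s:fixed} contains the part of the argument common to both theorems, from which Theorem~\ref{t:fixed} is immediate. Section~\ref{s:two} constructs the connecting arc and deduces Theorem~\ref{t:two}.

\section{Equivalence in the fixed case}\label{s:fixed}

By a \emph{tree} we mean a finite topological tree in $\CC$ with at least one edge. A homeomorphism between trees, or between disjoint unions of trees, is \emph{planar} if it preserves the anticlockwise order of the edges at every branch point.

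\begin{lem}\label{l:stars}
Let $F$ and $G$ have cluster cycles with the same period $m\in\{1,2\}$ and the same combinatorial data. Then there is a planar homeomorphism $\phi\colon X_F\to X_G$ which fixes $0$ and $\infty$ and satisfies $\phi\circ F=G\circ\phi$.
\end{lem}

\begin{proof}
Since $p/n$ is in lowest terms, both maps have critical period $mn$. Send the arm of $F^{\circ k}(c_i)$ to the arm of $G^{\circ k}(c_i)$, preserving the parameter $s$, and send centres to centres. This is a conjugacy by \eqref{e:bottcher}. The arms of $F^{\circ mk}(c_1)$ and $F^{\circ(mk+m-1)}(c_2)$ have numbers $2pk$ and $\delta+2pk$ modulo $2n$, and the same holds for $G$. So $\phi$ is planar on the star of $c_1$. If $m=2$ it is planar on the other star too, since $F$ and $G$ preserve cyclic order at the centres.
\end{proof}

\begin{lem}\label{l:alexander}
A planar homeomorphism $\phi\colon T\to T'$ of trees extends to an orientation preserving homeomorphism of $\CC$. Any two such extensions are isotopic rel $T$.
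\end{lem}

\begin{proof}
Cut the sphere open along $T$; formally, compactify $\CC\setminus T$ by its prime ends. The result is a closed disc. Its boundary consists of the two sides of each edge, joined end to end as the cyclic orders dictate, and regluing the sides recovers the sphere. Do the same for $T'$. Being planar, $\phi$ induces an orientation preserving homeomorphism $\psi$ between the boundary circles. The orientation preserving extensions of $\phi$ correspond exactly to the homeomorphisms of the discs which extend $\psi$. By Alexander's trick, such a homeomorphism exists and is unique up to isotopy rel the boundary. This isotopy descends to the sphere.
\end{proof}

\begin{prop}\label{p:tree}
Let $T_F$ and $T_G$ be trees containing $0$ and $\infty$, with $F(T_F)\subset T_F$ and $G(T_G)\subset T_G$. Let $\phi\colon T_F\to T_G$ be a planar homeomorphism which fixes $0$ and $\infty$ and satisfies $\phi\circ F=G\circ\phi$. Put $T^*=T_F\setminus\{0,\infty\}$, and suppose that
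\begin{enumerate}
\item[(a)] $T^*$ is connected, or
\item[(b)] $d=2$ and $T^*$ has a component $C$ such that $-C$ meets every other component.
\end{enumerate}
Then $F$ and $G$ are Thurston equivalent.
\end{prop}

\begin{proof}
Let $\Phi$ be an extension of $\phi$ as in Lemma~\ref{l:alexander}. Both $\Phi\circ F$ and $G$ restrict to $d$-fold coverings $\C\setminus\{0\}\to\CC\setminus\{G(0),G(\infty)\}$. These coverings are isomorphic, since $\Z$ has only one subgroup of index $d$. Filling in the punctures, we get an orientation preserving homeomorphism $\widehat\Phi$ of $\CC$ with $G\circ\widehat\Phi=\Phi\circ F$. It fixes $0$ and $\infty$.

On $T_F$ we have $G\circ\widehat\Phi=\phi\circ F=G\circ\phi$. By \eqref{e:fibre}, the continuous function
\[
 u=\widehat\Phi/\phi\colon T^*\to\C
\]
satisfies $u^d=1$, so it is constant on each component of $T^*$. In case (a), $u$ is therefore constant. In case (b), suppose that $z,-z\in T^*$. The points $\phi(z)$ and $\phi(-z)$ are distinct and have the same image under $G$, so $\phi(-z)=-\phi(z)$. In the same way $\widehat\Phi(-z)=-\widehat\Phi(z)$. Thus $u(-z)=u(z)$, and again $u$ is constant.

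Divide $\widehat\Phi$ by this root of unity, which leaves $G\circ\widehat\Phi$ unchanged. Now $\Phi$ and $\widehat\Phi$ both extend $\phi$, so they are isotopic rel $T_F$ by Lemma~\ref{l:alexander}. Since $P_F\subset T_F$ and $\phi(P_F)=P_G$, they form a Thurston equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fixed}]
The points $0$ and $\infty$ are endpoints of the star $X_F$. So the conjugacy of Lemma~\ref{l:stars} falls under case (a) of Proposition~\ref{p:tree}.
\end{proof}

\section{Equivalence in the period two case}\label{s:two}

Now let $d=m=2$. Write $X=X_F=X_1\cup X_2$, where $X_i$ is the star containing $c_i$, and read the index $i$ modulo $2$.

Counted with multiplicity, $F^{\circ2}$ has five fixed points, and the fixed points of $F$ account for at least three of them. Hence
\begin{equation}\label{e:unique}
 \text{the two centres form the only cycle of $F$ of period two.}
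\end{equation}
In particular $n\ge2$, so $F^{\circ 2}$ fixes no arm.

We first record the usual expansion estimate for a hyperbolic map; compare \cite[\S19]{Mil}.

\begin{lem}\label{l:shrink}
Let $\beta_0,\beta_1,\ldots\colon[0,1]\to\CC\setminus P_F$ be paths with $F\circ\beta_{k+1}=\beta_k$. Then their spherical diameters satisfy $\sum_k\diam\beta_k<\infty$.
\end{lem}

\begin{proof}
Remove from $\CC$ open B\"ottcher discs of the same small radius about the points of $P_F$. This leaves a compact neighbourhood $K$ of $\beta_0$ with $F^{-1}(K)\subset K$. The map $F$ is a covering from $\CC\setminus F^{-1}(P_F)$ onto the strictly larger domain $\CC\setminus P_F$. By the Schwarz--Pick lemma, it expands the hyperbolic metric of $\CC\setminus P_F$ by at least some factor $\lambda>1$ on the compact set $F^{-1}(K)$. On $K$ this metric is comparable to the spherical one. So the inverse branches of $F^{\circ k}$ on round discs in $K$ have spherical derivative $O(\lambda^{-k})$. Dividing $\beta_0$ into finitely many paths, each inside such a disc, gives $\diam\beta_k=O(\lambda^{-k})$.
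\end{proof}

For $i=1,2$, let $\gamma_i\colon[-1,0]\to X_i$ be a homeomorphism onto the arc of $X_i$ which runs from $F(c_{i+1})$ to $c_i$. We prolong these arcs beyond the critical points by pulling back.

\begin{prop}\label{p:arc}
The paths $\gamma_i$ extend continuously to $[-1,\infty]$ so that
\begin{equation}\label{e:shift}
 F(\gamma_i(t))=\gamma_{i+1}(t-1)\qquad(0\le t\le\infty)
\end{equation}
and $\gamma_1(\infty)=\gamma_2(\infty)$. The path $\gamma_1|_{[0,\infty]}$, followed by the reverse of $\gamma_2|_{[0,\infty]}$, is injective, and so traces an arc $\Gamma$ from $c_1$ to $c_2$. This arc meets $X$ only at its endpoints, and $-\gamma_i(1)\in X_i\setminus\{c_i\}$.
\end{prop}

\begin{proof}
\emph{Construction.} For $0\le t\le1$, the point $\gamma_{i+1}(t-1)$ has one preimage in $X_i$. We take the opposite preimage:
\[
 \gamma_i(t)=-(F|_{X})^{-1}\bigl(\gamma_{i+1}(t-1)\bigr).
\]
At $t=0$ this gives $c_i$, as required. For $0<t\le 1$ we have $-\gamma_i(t)\in X_i\setminus\{c_i\}$, and so $\gamma_i(t)\notin X$, because $F$ is even and is injective on $X$.

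Suppose that both paths are defined up to an integer time $k\ge1$, and avoid $X$ at positive times. The critical values lie in $X\setminus\{c_1,c_2\}$, so $\gamma_{i+1}|_{[k-1,k]}$ avoids them. Its lift starting at $\gamma_i(k)$ defines $\gamma_i$ on $[k,k+1]$. This lift also avoids $X$, since $F(X)=X$. By induction we obtain \eqref{e:shift} for all finite $t$.

\emph{Injectivity.} For $0\le t<\infty$, the orbit of $\gamma_i(t)$ first meets $X$ after $k=\lceil t\rceil$ steps, at the point $\gamma_{i+k}(t-k)$. This time and this point determine $i$ and $t$. So the points $\gamma_i(t)$ with $0\le t<\infty$ are all distinct.

\emph{Landing.} By \eqref{e:shift} and Lemma~\ref{l:shrink}, $\sum_{k\ge1}\diam\gamma_i([k,k+1])<\infty$. Hence the limit $x_i=\gamma_i(\infty)=\lim_{t\to\infty}\gamma_i(t)$ exists, and $F(x_i)=x_{i+1}$.

Suppose that $x_i$ is a centre. Near $x_i$, the map $F^{\circ2}$ is an orientation preserving homeomorphism which permutes $2n+1$ germs of arcs ending there, namely the arms and $\gamma_i$. It fixes the germ of $\gamma_i$ by \eqref{e:shift}, and it preserves the cyclic order, so it fixes every arm. This is a contradiction.

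By \eqref{e:unique}, it follows that $x_1=x_2$ is a fixed point of $F$. It lies outside $X$, since $F$ exchanges the stars. It also differs from each $\gamma_i(t)$ with $t$ finite, since those points eventually map into $X$. So $\Gamma$ is an arc as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:two}]
Take $\phi\colon X_F\to X_G$ from Lemma~\ref{l:stars}. Apply Proposition~\ref{p:arc} to $F$, and also to $G$ with the initial paths $\gamma_i'=\phi\circ\gamma_i$ on $[-1,0]$. This gives trees $T_F=X_F\cup\Gamma$ and $T_G=X_G\cup\Gamma'$. Extend $\phi$ to a homeomorphism $T_F\to T_G$ by
\[
 \phi(\gamma_i(t))=\gamma_i'(t)\qquad(0\le t\le\infty).
\]
By \eqref{e:shift}, the trees are forward invariant and $\phi$ is still a conjugacy. It is still planar, because the only branch points are the centres. The components of $T_F\setminus\{0,\infty\}$ are $X_1\setminus\{c_1\}$, $X_2\setminus\{c_2\}$ and $C=\Gamma\setminus\{c_1,c_2\}$, and $-C$ meets $X_i\setminus\{c_i\}$ at $-\gamma_i(1)$. So case (b) of Proposition~\ref{p:tree} applies.
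\end{proof}

\subsection{The role of the degree}

In degree $d$, the path $\gamma_i$ can leave $c_i$ along any of $d-1$ non-periodic preimages of a star. There are also $(d^2-d)/2$ cycles of period two, so the count \eqref{e:unique} no longer forces two such paths to land together. Some restriction on the degree is to be expected: \cite[\S4]{Sh1} gives numerical evidence that Theorem~\ref{t:two} fails for cubic maps, a question we do not pursue here. The bicritical maps with two superattracting cycles of period two are classified in every degree by Epstein and Sharland \cite{ES}.

\end{document}
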